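\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\dv}{div}

\title{\bf Waiting Times for Inverse Mean Curvature Flow\\ from a Single Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Harvie's theorem that a variational solution of inverse mean curvature flow in $\R^{n+1}$ is star-shaped and smooth after an explicit waiting time. One reflection yields an inequality between pairs of points, and star-shapedness and the gradient estimate follow from it by algebra. The argument also applies directly to classical solutions. It shows that a connected solution either stays smooth and embedded forever or fails to do so by the waiting time itself, which halves the known bound.
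\end{abstract}

\section{Introduction}

Inverse mean curvature flow (IMCF) expands a hypersurface at a speed reciprocal to its mean curvature. For a closed manifold $N^n$, a \emph{classical solution} is a smooth family of immersions $F_t=F(\cdot,t):N\to\R^{n+1}$ with
\begin{equation}\label{imcf}
\frac{\partial F}{\partial t}=\frac{\nu}{H},
\end{equation}
where $\nu$ is the outward unit normal of $N_t=F_t(N)$ and $H>0$ is its mean curvature. Such a solution may become singular or cross itself. In their proof of the Riemannian Penrose inequality, Huisken and Ilmanen \cite{HI01} introduced variational solutions, which exist for all time but may jump.

Neither difficulty occurs for smooth star-shaped data with $H>0$, by Gerhardt \cite{Ge} and Urbas \cite{Ur}. Huisken and Ilmanen \cite{HI08} extended this to $C^1$ data and showed that every variational solution with compact level sets is eventually star-shaped and smooth. How long does this take? If $N_0$ has diameter $d$ and inradius $R$, Harvie \cite[Theorem 2]{Ha19} gave the bound
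\[
t^*=n\log(d/R).
\]
He deduced that a connected classical solution is either global and embedded, or has a singularity or self-intersection by time $2t^*$ \cite[Theorem 5]{Ha19}.

His proof adapts the moving plane method of Chow and Gulliver \cite{CG}. It passes from admissible planes to monotonicity in a cone of directions, then to Lipschitz graphs over planes, and then to radial graphs. Later work in hyperbolic space \cite{Ha24,BEM} also uses moving planes. To reach classical solutions, \cite{Ha19} identifies them with variational ones by means of an avoidance principle, a foliation theorem and two lemmas on minimizing hulls.

In Section 2 we replace the moving planes by one estimate. If $N_0$ lies in the ball of radius $\rho$ about the origin, then
\[
\bigl||x|^2-|y|^2\bigr|\le 2\rho\,|x-y|\qquad\text{for all }x,y\in N_t.
\]
To prove it we reflect once, in the hyperplane bisecting two given points. Written in polar coordinates, it is both the radial graph property and the gradient estimate. We obtain the waiting time $n\log(d/R-1)<t^*$ in every dimension. As in \cite{Ha19}, we quote the comparison principle of \cite{HI01} and the existence theory for star-shaped data. Since the level sets are at first only Lipschitz, we also verify the hypotheses of that theory. The choice of origin in \cite{Ha19} needs a correction, explained in Remark~\ref{origin}.

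In Section 3 we run the same argument on classical solutions, with an elementary touching argument as the comparison principle. Variational solutions and minimizing hulls play no part there, and $2t^*$ is replaced by $n\log(d/R-1)$.

The tools have earlier sources. Reflection in a bisecting hyperplane is a standard device for the porous medium equation \cite{AC,CVW}, and a related reflection property is used for forced mean curvature flow in \cite{KK}. The gradient estimate \eqref{grad} goes back to \cite{CG}. Comparing a truncated variational solution with its mirror image is the idea of \cite[Proposition 1]{Ha19}, and the passage from star-shaped to smooth follows the scheme of \cite[Theorem 2.7]{HI08}. Our contribution is the shorter route to both theorems.

\section{A Two-Point Inequality for Level Set Solutions}

If a classical solution foliates a region, its arrival time $u$, equal to $t$ on $N_t$, satisfies $\nabla u=H\nu$ there. Hence
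\begin{equation}\label{level}
\dv\Bigl(\frac{\nabla u}{|\nabla u|}\Bigr)=|\nabla u|.
\end{equation}

\begin{definition}
A locally Lipschitz function $u$ on an open set $U\subset\R^{n+1}$ is a \textbf{variational solution} if
\[
\int_K |\nabla u|+u|\nabla u|\le\int_K|\nabla v|+v|\nabla u|
\]
for every compact $K\subset U$ and every locally Lipschitz $v$ with $\{v\ne u\}\subset K$.

Let $E_0$ be a nonempty bounded open set. A \textbf{weak flow from $E_0$} is a continuous proper function $u:\R^{n+1}\to[0,\infty)$ that vanishes on $\overline{E}_0$ and is a variational solution on $\R^{n+1}\setminus\overline{E}_0$. We write $E_t=\{u<t\}$ for $t>0$, and $N_t=\partial E_t$ for $t\ge0$.
\end{definition}

The positive part of the solution with initial condition $E_0$ and precompact sublevel sets, as considered in \cite{HI01,Ha19}, is a weak flow from $E_0$. We need no regularity of $\partial E_0$. We use three basic facts from \cite{HI01}.

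\begin{itemize}
\item[(a)] Variational solutions are preserved by isometries, addition of constants and truncation $u\mapsto\min\{u,c\}$. Smooth solutions of \eqref{level} with $\nabla u\neq0$ are variational solutions (Section 1 and Lemma 2.3).
\item[(b)] If $u,v$ are variational solutions on $U$ and $\{u>v\}\subset\subset U$, then $u\le v$ on $U$ (Theorem 2.2(i)).
\item[(c)] The sublevel sets $\{u<t\}$ of a variational solution on $U$ minimize the functional $G\mapsto|\partial G|-\int_G|\nabla u|$ under compactly supported changes in $U$ (Lemma 1.1).
\end{itemize}
We also use the two existence theorems for star-shaped data.\footnote{For $n=1$ the initial curve in (d) and (e) is convex, and both follow by solving the linear equation $\partial_s h=h''+h$ for its support function.}
\begin{itemize}
\item[(d)] A smooth radial graph over $\Sph^n$ with $H>0$ evolves under \eqref{imcf} for all time through smooth radial graphs \cite{Ge,Ur}.
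\item[(e)] Let $\Sigma$ be a $C^1$ radial graph over $\Sph^n$ with bounded nonnegative weak mean curvature. Then there is a classical solution $\{\Sigma_s\}_{0<s<\infty}$ converging uniformly to $\Sigma$ as $s\to0$ \cite[Theorem 2.5]{HI08}. By its construction there, it consists of radial graphs with $\langle x,\nu\rangle\ge ce^{s/n}$ for some $c>0$.
\end{itemize}

We first put (b) in a convenient form.

\begin{lemma}[Comparison]\label{comp}
Let $u$ and $v$ be weak flows from $E_0$ and $\tilde E_0$, and let $\Omega$ be an open set disjoint from the closure of $\tilde E_0$. If $u\le v$ on $\partial\Omega$, then $u\le v$ in $\Omega$.
\end{lemma}

\begin{proof}
For $c,\delta>0$, the set $\{x\in\overline\Omega:\min\{u,c\}\ge v+\delta\}$ is compact because $v$ is proper. It misses $\partial\Omega$ and $\overline E_0$. By (a) and (b) on $\Omega\setminus\overline E_0$, we get $\min\{u,c\}\le v+\delta$ in $\Omega$. Let $\delta\to0$ and $c\to\infty$.
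\end{proof}

From now on, $B_\rho$ denotes the open ball of radius $\rho$ about the origin.

\begin{proposition}[Two-Point Inequality]\label{two}
Let $u$ be a weak flow from $E_0\subset B_\rho$, and let $t>0$. Then
\begin{equation}\label{twopoint}
|y|^2-|x|^2\le2\rho\,|y-x|\qquad\text{for all }x\notin E_t,\ y\in\overline E_t.
\end{equation}
\end{proposition}

\begin{proof}
By continuity we may assume $y\in E_t$, so that $u(y)<u(x)$. Suppose \eqref{twopoint} fails. Then every $z\in\overline B_\rho$ satisfies
\[
|y-z|^2-|x-z|^2=|y|^2-|x|^2-2\langle y-x,z\rangle>0.
\]
So the half-space $\Omega=\{z:|x-z|<|y-z|\}$ contains $\overline E_0$ as well as $x$. Let $\sigma$ be the reflection in $\partial\Omega$. Then $u\circ\sigma$ is a weak flow from $\sigma(E_0)$, whose closure misses $\Omega$, and $u\circ\sigma=u$ on $\partial\Omega$. Lemma~\ref{comp} gives $u(x)\le u(\sigma x)=u(y)$, a contradiction.
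\end{proof}

\begin{theorem}\label{graph}
Let $u$ be a weak flow from $E_0\subset B_\rho$, and let $t>0$. Then $N_t\setminus\overline B_\rho$ is a locally Lipschitz radial graph $r=r_t(\theta)$ over an open subset of $\Sph^n$, and
\begin{equation}\label{grad}
|Dr_t|\le\frac{\rho\,r_t}{\sqrt{r_t^2-\rho^2}}
\end{equation}
wherever $r_t$ is differentiable. If $\overline B_\rho\subset E_t$, then $r_t$ is defined on all of $\Sph^n$ and $E_t=\{r\theta:0\le r<r_t(\theta)\}$.
\end{theorem}

\begin{proof}
For two points $x=r\theta$ and $y=r'\theta'$ of $N_t$, inequality \eqref{twopoint} holds in both orders. Squaring it and using $|x-y|^2=(r-r')^2+rr'|\theta-\theta'|^2$ gives
\[
\bigl((r+r')^2-4\rho^2\bigr)(r-r')^2\le4\rho^2\,rr'\,|\theta-\theta'|^2.
\]
The first factor is positive when $r,r'>\rho$. Hence $r$ is a locally Lipschitz function of $\theta$ on $N_t\setminus\overline B_\rho$, and letting $\theta'\to\theta$ gives \eqref{grad}.

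If $r\theta\in N_t$ and $\rho<r'<r$, then $r^2-r'^2>2\rho(r-r')$, so \eqref{twopoint} forces $r'\theta\in E_t$. Conversely, a ray through a point of $E_t\setminus\overline B_\rho$ must later meet $N_t$, since $E_t$ is bounded. So the domain of $r_t$ is the radial projection of the open set $E_t\setminus\overline B_\rho$. If $\overline B_\rho\subset E_t$, every ray from the origin starts in $E_t$ and meets $N_t$ exactly once, which gives the last claim.
\end{proof}

\begin{theorem}[Waiting Time]\label{wait}
Let $u$ be a weak flow from $E_0$, where $B_R(a)\subset E_0\subset B_\rho$, and put
\[
\tau=n\log\frac{\rho+|a|}{R}.
\]
For every $t>\tau$, the set $E_t$ contains $\overline B_\rho$ and is star-shaped about the origin. The hypersurfaces $\{N_t\}_{t>\tau}$ are smooth radial graphs satisfying \eqref{grad}, and they form a classical solution of IMCF.

In particular, let $R$ be the inradius of $E_0$ and $d$ its diameter. Take as origin either the center of a largest inscribed ball or any point for which $E_0\subset B_{d/2}$. Then $N_t$ lies outside $B_{d/2}$ and is star-shaped and smooth for all $t>n\log(d/R-1)$, hence for all $t\ge t^*$.
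\end{theorem}

\begin{proof}
\emph{Star-shapedness.} The expanding spheres give the weak flow $v(x)=n\log^+(|x-a|/R)$ from $B_R(a)$. Both $u$ and $v$ vanish on $\overline{B_R(a)}$, so Lemma~\ref{comp} on the exterior of this ball gives
\begin{equation}\label{sphere}
u(x)\le n\log^+\bigl(|x-a|/R\bigr)\qquad\text{on }\R^{n+1}.
\end{equation}
Thus $u\le\tau$ on $\overline B_\rho$. For $t>\tau$ we have $\overline B_\rho\subset E_t$, and Theorem~\ref{graph} shows that $E_t$ is the region under a Lipschitz radial graph.

\smallskip
\emph{Smoothness.} Fix $t>\tau$. We check that (e) applies to $N_t$. Put $\varphi=\log r_t$ and $W=\sqrt{1+|D\varphi|^2}$, so that $|N_t|=\int_{\Sph^n}e^{n\varphi}W$. Let $L$ bound $|\nabla u|$ near $N_t$. By (c), small outward variations do not decrease area, and small inward ones decrease it by at most $L$ times the volume removed. Using the variations $\varphi\pm\epsilon\eta$ with $0\le\eta\in C^\infty(\Sph^n)$, we get
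\[
0\le\int_{\Sph^n}e^{n\varphi}\Bigl(nW\eta+\frac{\langle D\varphi,D\eta\rangle}{W}\Bigr)\le L\int_{\Sph^n}e^{(n+1)\varphi}\eta.
\]
This says that $N_t$ has weak mean curvature $0\le H\le L$, with
\[
\dv_{\Sph^n}\Bigl(\frac{D\varphi}{W}\Bigr)=\frac nW-e^{\varphi}H\in L^\infty(\Sph^n)
\]
in the weak sense. Since $D\varphi$ is bounded, the difference quotients $w$ of $\varphi$ in a chart are uniformly bounded and solve equations $\partial_i(a^{ij}\partial_jw)=\partial_if^i$, with uniform ellipticity and uniform bounds on $a^{ij}$ and $f^i$. The De Giorgi--Nash estimate \cite[Theorem 8.24]{GT} bounds them locally in $C^\alpha$. Hence $\varphi\in C^{1,\alpha}$.

Now (e) gives a classical solution $\{\Sigma_s\}_{s>0}$ issuing from $N_t$. These radial graphs move strictly outward to infinity, so they foliate $\R^{n+1}\setminus\overline E_t$. By (a), their arrival time, extended by zero, is a weak flow from $E_t$. So is $(u-t)^+$. Lemma~\ref{comp}, applied in both directions on $\R^{n+1}\setminus\overline E_t$, shows that the two agree. Thus $N_{t+s}=\Sigma_s$ for all $s>0$, and $t>\tau$ was arbitrary.

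\smallskip
\emph{The two choices of origin.} If $a=0$, then $|z|+R\le d$ for all $z\in\overline E_0$, so we may take $\rho=d-R\ge d/2$. If $E_0\subset B_{d/2}$, we take $\rho=d/2$, and then $|a|\le d/2-R$. In both cases $\rho+|a|\le d-R$.
\end{proof}

\begin{remark}\label{origin}
In \cite{Ha19} the origin is the midpoint of a diameter, and the proof uses $E_0\subset B_{d/2}$. Theorem~\ref{wait} covers that origin whenever this inclusion holds. The inclusion can fail, and then $N_{t^*}$ need not lie outside $B_{d/2}$.

For example, let $E_0$ be the union of $B_{1/10}(a)$, where $a=\frac32e_2$, and the two balls $B_\epsilon(\pm(1-\epsilon)e_1)$, with $\epsilon$ small. Then $d=2$, $R=1/10$, and the only diameter has midpoint $0$. By \eqref{sphere}, $E_{t^*}\supset B_2(a)\ni0$. The area bound $|N_t|\le e^t|N_0|$ of \cite[Section 1]{HI01} and the isoperimetric inequality give $|E_{t^*}|\le|B_2(a)|+o(1)$ as $\epsilon\to0$. Since $B_1\setminus B_2(a)$ has positive volume, $N_{t^*}$ meets $B_1$ for small $\epsilon$. The center of a largest inscribed ball is a valid origin for every $E_0$.
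\end{remark}

\begin{remark}
Inequality \eqref{twopoint} also gives a waiting time in terms of diameter and area, a point raised in \cite[Remark 2]{Ha19}. If some $x\in\overline B_\rho$ lies outside $E_t$, then \eqref{twopoint} gives $|y|\le|x|+2\rho\le3\rho$ on $E_t$. Hence $|N_t|\le(3\rho)^n|\Sph^n|$, because $E_t$ is outward minimizing. If $E_0$ is smooth and outward minimizing, then $|N_t|=e^t|N_0|$ by \cite[Lemma 1.6]{HI01}. In that case the proof of Theorem~\ref{wait} also works with $\tau=\log\bigl((3\rho)^n|\Sph^n|/|N_0|\bigr)$, and one may take $\rho=d$.
\end{remark}

\section{The Same Argument for Classical Solutions}

Let $N$ be connected, and let $F$ be a classical solution on $[0,T]$, $T>0$, with every $F_t$ an embedding. Let $E_t$ be the bounded domain enclosed by $N_t$.

The velocity is transverse to $N_t$. By the inverse function theorem and compactness, each time in $[0,T]$ therefore lies in a relatively open interval $I$ such that $F$ embeds $N\times I$. The velocity points outward, so for $s<t$ in $I$ we have the disjoint union
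\[
E_t=E_s\sqcup F\bigl(N\times[s,t)\bigr).
\]
Chaining finitely many such intervals extends this identity to all $s<t$ in $[0,T]$. Hence $F$ is a diffeomorphism from $N\times[0,T]$ onto $\overline E_T\setminus E_0$.

We may thus define the \emph{truncated arrival time} $u$ to be $0$ on $E_0$, $t$ on $N_t$, and $T$ outside $E_T$. It is continuous, and $E_t=\{u<t\}$ for $0<t\le T$. On $\overline E_T\setminus E_0$ it is smooth up to the boundary, with $\nabla u=H\nu$.

\begin{lemma}[Classical Comparison]\label{classical}
Let $u$ and $v$ be the truncated arrival times of two such solutions $N_t=\partial E_t$ and $\tilde N_t=\partial\tilde E_t$ on $[0,T]$. Let $\Omega$ be an open set disjoint from the closure of $\tilde E_0$. If $u\le v$ on $\partial\Omega$, then $u\le v$ in $\Omega$.
\end{lemma}

\begin{proof}
Otherwise $u-\lambda v$ is positive somewhere in $\Omega$ for some $\lambda>1$. This function is nonpositive on $\partial\Omega$ and negative outside a compact set, so it has a positive maximum at some $x\in\Omega$. Put $s=v(x)$ and $t=u(x)$. Then $0<s<t\le T$, so $x\in\tilde N_s$, and near $x$
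\begin{equation}\label{touch}
u-t\le\lambda(v-s).
\end{equation}
Hence $\tilde E_s\subset E_t$ near $x$, while $x\notin E_t$. So $\tilde N_s$ touches $N_t$ from the inside at $x$. There the two surfaces have the same outward normal $\nu$, and their mean curvatures satisfy $\tilde H\ge H$. But differentiating \eqref{touch} at $x$ in the direction $-\nu$ gives $H\ge\lambda\tilde H>\tilde H$, a contradiction.
\end{proof}

\begin{theorem}[Singularities and Self-Intersections]\label{alt}
Let $N_0$ be a closed, connected, embedded hypersurface with $H>0$, diameter $d$ and inradius $R$. Let $\{N_t\}_{0\le t<T_{\max}}$ be the maximal solution of \eqref{imcf}, and put $\tau=n\log(d/R-1)<t^*$. Then one of the following holds.
\begin{enumerate}
\item $T_{\max}=\infty$, every $N_t$ is embedded, and $N_t$ is star-shaped for all $t>\tau$.
\item $T_{\max}\le\tau$, or $N_t$ intersects itself at some time $t\le\tau$.
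\end{enumerate}
\end{theorem}

\begin{proof}
Suppose the second alternative fails. Embeddedness is an open condition, so the solution is embedded on $[0,T]$ for some $T\in(\tau,T_{\max})$. Let $u$ be its truncated arrival time. Center a largest inscribed ball at the origin, so that $B_R\subset E_0\subset B_\rho$ with $\rho=d-R$.

The function $\min\{T,n\log^+(|x|/R)\}$ is the truncated arrival time of the expanding spheres. Lemma~\ref{classical} on $\R^{n+1}\setminus\overline B_R$ shows that it bounds $u$ from above. Hence $\overline B_\rho\subset E_t$ for $\tau<t\le T$.

For any reflection $\sigma$, the function $u\circ\sigma$ is also a truncated arrival time. So the proof of Proposition~\ref{two}, with Lemma~\ref{classical} in place of Lemma~\ref{comp}, gives \eqref{twopoint} for $0<t\le T$. The proof of Theorem~\ref{graph} used only \eqref{twopoint} and the fact that $E_t$ is open and bounded. It follows that $N_t$ is a Lipschitz radial graph over $\Sph^n$ for $\tau<t\le T$.

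A smooth hypersurface that is a Lipschitz radial graph is nowhere tangent to a ray from the origin, so it is a smooth radial graph. By (d) applied to $N_T$, and uniqueness of classical solutions, the flow continues for all time through radial graphs. This is the first alternative.
\end{proof}

\begin{corollary}
If $N_0$ is as in Theorem~\ref{alt} and is not diffeomorphic to $\Sph^n$, then its flow has a singularity or a self-intersection by time $n\log(d/R-1)$.
\end{corollary}

\begin{proof}
In the first alternative, $F_t$ embeds $N$ as a smooth radial graph over $\Sph^n$ for $t>\tau$.
\end{proof}

\end{document}
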